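\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\sm}{\setminus}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\ssat}{\operatorname{ssat}}
\newcommand{\wsat}{\operatorname{wsat}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Every rational number at least one is a saturation limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $F$, the saturation number $\sat(n,F)$ is the least number of edges in a maximal $F$-free graph on $n$ vertices. K\'aszonyi and Tuza showed in 1986 that $\sat(n,F)=O(n)$. By a 1991 theorem of Truszczy\'nski and Tuza, whose proof was recently repaired by Calbet and Freschi, the limits of $\sat(n,F)/n$ that are smaller than $1$ are the numbers $1-1/r$. We determine all the remaining rational limits: every rational number at least $1$ occurs, even for a connected graph $F$. More precisely, for each $\delta\ge2$, the rational limits attained by graphs of minimum degree $\delta$ are exactly those at least $\delta/2$.
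\end{abstract}

\section{Introduction}

Let $F$ be a finite simple graph with at least one edge. A graph $G$ is \emph{$F$-semisaturated} if, for every non-edge $e$ of $G$, the graph $G+e$ has a copy of $F$ containing $e$. It is \emph{$F$-saturated} if in addition it has no copy of $F$. The \emph{saturation number} $\sat(n,F)$ and the \emph{semisaturation number} $\ssat(n,F)$ are the least numbers of edges in such graphs on $n$ vertices, so $\ssat(n,F)\le\sat(n,F)$. The subject goes back to Erd\H{o}s, Hajnal, and Moon~\cite{EHM}, who proved in 1964 that $\sat(n,K_r)=(r-2)n-\binom{r-1}{2}$ for $n\ge r$.

Even the leading term of $\sat(n,F)$ is hard to find for most graphs. It is $10n/7$ for the $5$-cycle, by a result of Chen~\cite{Chen}, and $4n/3$ for the $6$-cycle, by a result of Lan, Shi, Wang, and Zhang~\cite{LSWZ}. F\"uredi and Kim~\cite{FK} gave close bounds for longer cycles, and Buchanan and Rombach~\cite{BR} found the leading term for unbalanced double stars. Many more results are collected in the survey~\cite{survey}.

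In general, K\'aszonyi and Tuza~\cite{KT} proved that $\sat(n,F)=O(n)$, and Tuza~\cite{Tuza} conjectured that
\[
s_F:=\lim_{n\to\infty}\frac{\sat(n,F)}{n}
\]
exists for every $F$. Pan, Lu, and Zhang~\cite{PLZ} have recently disproved this conjecture. When $s_F$ does exist, we call it the \emph{saturation limit} of $F$. Which numbers are saturation limits? Below $1$, the answer was found by Truszczy\'nski and Tuza~\cite{TT}. Calbet and Freschi~\cite[Theorem 3 and the remark following it]{CF} noticed a flaw in the argument and gave a correct proof that every graph $F$ satisfies either
\begin{equation}\label{eq:TT}
\sat(n,F)=\Big(1-\frac1r\Big)n+O(1)\ \text{ for some integer } r\ge1,\qquad\text{or}\qquad \sat(n,F)\ge n-o(n),
\end{equation}
and that every $r\ge1$ occurs. They also showed that an infinite forbidden family can produce any nonnegative real limit. For a single graph, their results leave the whole range above $1$ undetermined.

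In this paper we complete the list of rational saturation limits.

\begin{theorem}\label{thm:main}
A rational number is the saturation limit of some graph if and only if it belongs to
\[
\{1-1/r: r=1,2,3,\dots\}\cup[1,\infty).
\]
Every rational number at least $1$ is the saturation limit of a connected graph.
\end{theorem}

Thus the gaps in \eqref{eq:TT} are the only gaps. This differs from the situation for \emph{weak} saturation, where the non-edges need only create new copies of $F$ when added one after another in a suitable order. Ascoli and He~\cite{AH}, addressing a question of Terekhov and Zhukovskii~\cite{TZ}, showed that the weak saturation limits include every rational number at least $3/2$, but that those strictly between $1$ and $3/2$ form a single increasing sequence.

We prove a finer statement in terms of the minimum degree $\delta_F$ of $F$. It has two halves, separated at $\delta_F/2$.

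\begin{theorem}[Sparse Regime]\label{thm:sparse}
If $F$ has minimum degree $\delta\ge2$, then for every $n$,
\[
\sat(n,F)\ge\ssat(n,F)\ge\frac{\delta n}{2}-\frac{\delta(\delta+1)}{4}.
\]
\end{theorem}

The general lower bounds of Cameron and Puleo~\cite{CP} and of Buchanan and Rombach~\cite{BR} use finer information about $F$. In terms of $\delta$ alone, the best earlier bound that we know of is $\big(\frac\delta2-\frac1{\delta+1}\big)n-O(1)$. It holds already for weak saturation, as stated by Faudree, Gould, and Jacobson~\cite{FGJ} and proved in~\cite{TZ}. The coefficient $\delta/2$ is optimal, and it is the only restriction on rational limits.

\begin{theorem}[Dense Regime]\label{thm:dense}
Let $\delta\ge2$ be an integer and let $c\ge\delta/2$ be rational. There is a connected graph $F$ with $\delta_F=\delta$ for which both $\sat(n,F)$ and $\ssat(n,F)$ are $cn+o(n)$.
\end{theorem}

Theorem~\ref{thm:main} is the case $\delta=2$ of Theorem~\ref{thm:dense} combined with \eqref{eq:TT}.

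To prove Theorem~\ref{thm:dense}, we choose a gadget of the desired density and build $F$ out of all the ways of adding one edge to one or two gadgets. Devices of this kind were used by Calbet and Freschi~\cite{CF} for trees, and by Ascoli and He~\cite[Section 2]{AH} for weak saturation; in both cases $F$ is a disjoint union. The main difficulty is to show that no other semisaturated graph is sparser than the intended one. It is most serious when $c$ is close to $1$. Then $F$ has long paths of degree-$2$ vertices, and a semisaturated graph can lower its density by acquiring pendant vertices, as in the constructions of F\"uredi and Kim~\cite{FK} for cycles. We arrange that each vertex can support at most one pendant vertex, and we give the intended graph all of them in advance.

Section~\ref{sec:prelim} contains our main lemma, which turns a suitable gadget into a graph with a prescribed saturation limit. We prove Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}. In Section~\ref{sec:dense} we construct gadgets of every rational density greater than $1$ and deduce Theorem~\ref{thm:dense}. Section~\ref{sec:conclusion} discusses some further questions.

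\section{Preliminaries}\label{sec:prelim}

In this section we reduce the construction of $F$ to a statement about edge counts in a finite graph. We write $e(G)$ for the number of edges of $G$. An edge \emph{meets} a vertex set $S$ if it has at least one end in $S$, and \emph{leaves} $S$ if it has exactly one. Following \cite{TZ,AH}, we measure a set $S$ by the number $m_\Gamma(S)$ of edges of a graph $\Gamma$ that meet it. A \emph{thread} of $\Gamma$ is the vertex set of a path, possibly a single vertex, all of whose vertices have degree $2$ in $\Gamma$.

\begin{definition}\label{def:gadget}
Let $\gamma>1$ and put $t=\floor{\frac1{2(\gamma-1)}}$. For $S\subseteq V(\Gamma)$, the \emph{surplus} of $S$ is $\sigma(S)=m_\Gamma(S)-\gamma|S|$. A Hamiltonian graph $\Gamma$ on $k\ge4$ vertices is a \emph{$\gamma$-gadget} if the following hold.
\begin{enumerate}[(G1)]
\item $e(\Gamma)=\gamma k-1$, and $\sigma(S)\ge0$ for every $S\subsetneq V(\Gamma)$.
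\item Every thread has at most $t$ vertices.
\item Every set $S$ with $1\le|S|\le k/2$ and $\sigma(S)<1$ is a thread.
\end{enumerate}
\end{definition}

The edge missing in (G1) will be used to attach the gadget to the rest of the graph. We first record how the pendant vertices of a semisaturated graph can be controlled. A \emph{leaf} is a vertex of degree $1$.

\begin{lemma}\label{lem:leaves}
Suppose that $\delta_F\ge2$ and that no triangle of $F$ contains two vertices of degree $2$ in $F$. Let $G$ be an $F$-semisaturated graph on $n\ge3$ vertices, and let $L$ be its set of leaves. Then $G-L$ is $F$-semisaturated and has minimum degree at least $2$. Moreover, $e(G)=e(G-L)+|L|$ and $|L|\le n/2$. If no two vertices of degree $2$ in $F$ are adjacent, then $|L|\le1$.
\end{lemma}

\begin{proof}
A copy of $F$ contains no vertex of degree at most $1$ in the host graph, and it uses both edges at each of its vertices that has degree $2$ in the host graph. Hence $G$ has no isolated vertex. Nor is any edge $uv$ a component of $G$: after joining $u$ to a third vertex, a copy of $F$ through the new edge would contain the leaf $v$. It follows that $e(G)=e(G-L)+|L|$.

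If two leaves had a common neighbor, a copy of $F$ through the new edge joining them would have a triangle with two vertices of degree $2$. So every vertex has at most one neighbor in $L$, and $|L|\le n/2$. Similarly, suppose that the neighbor $y$ of a leaf $w$ has degree $2$, and let $x$ be the other neighbor of $y$. A copy of $F$ in $G+xw$ through $xw$ contains the triangle $xyw$, with $y$ and $w$ of degree $2$, which is again impossible. Thus every neighbor of a leaf has degree at least $3$, and $G-L$ has minimum degree at least $2$.

Adding an edge between two vertices outside $L$ does not change the degrees in $L$, so the resulting copy of $F$ avoids $L$. This shows that $G-L$ is $F$-semisaturated. Finally, if $|L|\ge2$, then joining two leaves exhibits adjacent vertices of degree $2$ in $F$.
\end{proof}

Our main lemma extracts two saturation limits from a gadget. The second corresponds to hanging a leaf on each of its vertices.

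\begin{lemma}\label{lem:main}
Let $\Gamma$ be a $\gamma$-gadget.
\begin{enumerate}[(i)]
\item If $\gamma>5/4$ and $2\le\delta\le\delta_\Gamma$, put $c=\gamma$.
\item If $\gamma\le3/2$, put $\delta=2$ and $c=(\gamma+1)/2$.
\end{enumerate}
In either case there is a connected graph $F$ with $\delta_F=\delta$ for which both $\sat(n,F)$ and $\ssat(n,F)$ are $cn+o(n)$.
\end{lemma}

\begin{proof}
Let $k$ and $t$ be as in Definition~\ref{def:gadget}. Put $\ell=1$ in case (i) and $\ell=3$ in case (ii). Note that $t\le1$ in case (i), that $t\ge1$ in case (ii), and that $\delta<2\gamma$ in both cases. Fix a vertex of $\Gamma$ and call it the \emph{root}.

To build $F$, start with a clique $K$ on $\ceil{2\gamma}+2$ vertices and one further vertex $z$ joined to exactly $\delta$ vertices of $K$. Fix a vertex $h\in V(K)$. An \emph{attached copy} of $\Gamma$ is a new copy of $\Gamma$ whose root is joined to $h$ by an edge, called its \emph{root edge}. A \emph{link} is a path of length at most $\ell$ between two distinct vertices, all of whose edges and inner vertices are new. In particular, a link of length $1$ joins two vertices that were not adjacent. There are two types of \emph{branches}:
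\begin{itemize}
\item one attached copy $W$ of $\Gamma$, together with a link between two vertices of $V(W)\cup\{h\}$;
\item two attached copies of $\Gamma$, together with a link from a vertex of one to a vertex of the other.
\end{itemize}
We obtain $F$ by adding one branch for every choice of the type, the ends of the link, and its length. Different branches have only the vertex $h$ in common.

The graph $F$ is connected and $\delta_F=\delta$. Two adjacent vertices of degree $2$ in $F$ are either the inner vertices of a link of length $3$, or consecutive vertices of a thread in a copy of $\Gamma$. They have no common neighbor, because a link has distinct ends and $\Gamma$ has a Hamilton cycle of length at least $4$. In case (i) there is no such pair at all, since $\ell=1$ and $t\le1$. So Lemma~\ref{lem:leaves} applies to $F$, and its last assertion applies in case (i).

We also note that
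\begin{equation}\label{eq:bridge}
\text{every bridge of $F$ has more than $e(\Gamma)$ edges on each side.}
\end{equation}
Indeed, the only edges of $F$ that lie on no cycle are the root edges of branches of the first type whose link avoids $h$. One side of such an edge consists of a copy of $\Gamma$ and a link, and the other contains a branch of the second type.

We now prove the upper and lower bounds separately.

\begin{claim}\label{claim:upper}
We have $\sat(n,F)\le cn+O(1)$.
\end{claim}

\begin{proof}
Let $n$ be large, and choose $n_0$ with $|V(F)|-k\le n_0<|V(F)|$ and $k\mid n-n_0$. Take a clique $K_0$ on $n_0$ vertices, one of which is called $h$. We form $G$ by adding disjoint \emph{pieces} to $K_0$. In case (i), the pieces are $(n-n_0)/k$ attached copies of $\Gamma$. In case (ii), there are $\floor{(n-n_0)/(2k)}$ pieces that consist of an attached copy of $\Gamma$ with a new leaf joined to each of its $k$ vertices. If $k$ vertices are left over, they form one more attached copy without leaves.

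An attached copy contributes $k$ vertices and $\gamma k$ edges. With its leaves, it contributes $2k$ vertices and $(\gamma+1)k$ edges. So $G$ has $n$ vertices and $cn+O(1)$ edges.

Suppose that $G$ contains a copy of $F$. This copy avoids the leaves of $G$, and it is too large to lie in $K_0$, so it meets some attached copy of $\Gamma$. As $F$ is connected and has more than $k$ vertices, it uses the corresponding root edge. This edge is then a bridge of $F$ with at most $e(\Gamma)$ edges on one side, contrary to \eqref{eq:bridge}. Hence $G$ is $F$-free.

Now let $uv$ be a non-edge of $G$. For a vertex $x$ of $G$, let $x'$ be the neighbor of $x$ if $x$ is a leaf, and let $x'=x$ otherwise. Each vertex has at most one leaf neighbor and $u,v$ are not adjacent, so $u'\ne v'$. The edge $uv$, together with the pendant edges at $u$ and $v$ if there are any, forms a link from $u'$ to $v'$.

If neither $u$ nor $v$ lies in $V(K_0)\sm\{h\}$, this link and the one or two attached copies containing its ends form a branch that meets $K_0$ only in $h$. The remaining vertices of $F$, including $h$, number at most $|V(F)|-k\le n_0$. We embed them in $K_0$, keeping $h$ fixed.

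Otherwise we may assume that $v\in V(K_0)\sm\{h\}$, and then $u$ lies in a piece. Choose a branch of the second type whose link starts at the vertex corresponding to $u'$ in the first copy of $\Gamma$ and has the appropriate length. Embed this first copy, and the inner vertex of the link if there is one, in the piece containing $u$. Again at most $n_0$ vertices of $F$ remain. We embed them in $K_0$, keeping $h$ fixed and sending the other end of the link to $v$. In both situations $G+uv$ contains $F$, so $G$ is $F$-saturated.
\end{proof}

\begin{claim}\label{claim:lower}
Let $\Delta\ge2$ be an integer. If $G$ is an $F$-semisaturated graph on $n$ vertices with minimum degree at least $2$, then
\[
e(G)\ge\gamma n-\frac{2\gamma^2n}{\Delta}-\gamma\Delta^k.
\]
\end{claim}

\begin{proof}
We may assume that $e(G)\le\gamma n$, so the set $Z$ of vertices of degree greater than $\Delta$ has size at most $2\gamma n/\Delta$. For $P\subseteq V(G)$, put $f(P)=e(G[P])-\gamma|P|$. Among the supersets of $Z$ that maximize $f$, let $P$ be a largest one, and put $R=V(G)\sm P$. Then $f(P)\ge f(Z)\ge-\gamma|Z|$, and
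\begin{equation}\label{eq:closed}
\text{for every nonempty $S\subseteq R$, fewer than $\gamma|S|$ edges of $G[P\cup S]$ meet $S$.}
\end{equation}
This has two consequences.
\begin{enumerate}[(a)]
\item Every copy in $G$ of $K$, or of $K$ minus an edge, lies in $P$. Indeed, such a copy has minimum degree at least $2\gamma$, so the set $S$ of its vertices in $R$ meets at least $\gamma|S|$ of its edges. By \eqref{eq:closed}, $S$ is empty.
\item Let $W$ be a copy of $\Gamma$ in $G$ whose root has a neighbor in $P\sm V(W)$. Then $W$ lies in $P$. Indeed, let $S=V(W)\cap R$. By (G1), $S$ meets at least $\gamma|S|$ edges of $G[P\cup S]$, where we count the edge from the root to $P$ if $S=V(W)$. Again $S$ is empty.
\end{enumerate}

Let $u,v\in R$ be distinct vertices that are not joined by a path of length less than $k$ in $G[R]$. We show that one of them is within distance $t$ of $P$ in $G$. They are not adjacent, so $G+uv$ has a copy of $F$ through $uv$, which we identify with $F$. By (a), $K$ lies in $P$. Hence $uv$ does not meet $K$, and so it is an edge of a link or of a copy of $\Gamma$ in some branch.

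Suppose first that $uv$ belongs to a link. The copies of $\Gamma$ in that branch and their root edges are all present in $G$, and $h\in P$. By (b), both ends of the link lie in $P$. So $u$ and $v$ are inner vertices of the link, which therefore has length $3$. We are then in case (ii), and $u$ is at distance $1\le t$ from $P$.

Suppose next that $uv$ belongs to a copy $W$ of $\Gamma$. Delete from $W$ the edge $uv$ and all vertices in $P$. What remains is a subgraph of $G[R]$ with at most $k$ vertices, so $u$ and $v$ lie in different components of it. One of these two components has at most $k/2$ vertices. Say it is the one containing $u$, and let $S$ be its vertex set. Every edge of $W$ that meets $S$, other than $uv$, is an edge of $G[P\cup S]$. By \eqref{eq:closed} we get $m_W(S)-1<\gamma|S|$, that is, $\sigma(S)<1$. By (G3) and (G2), $S$ is a thread of $W$ with at most $t$ vertices. Exactly two edges of $W$ leave this thread. One is $uv$, and the other is an edge of $G$ that ends in $P$. So $u$ is within distance $|S|\le t$ of $P$, as required.

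Let $Y$ be the set of vertices at distance greater than $t$, possibly infinite, from $P$. We have shown that any two vertices of $Y$ are at distance less than $k$ in $G[R]$. This graph has maximum degree at most $\Delta$, so $|Y|\le1+\Delta+\dots+\Delta^{k-1}\le\Delta^k$. Put $Q=P\cup Y$ and $U=V(G)\sm Q$. Then
\[
f(Q)\ge f(P)-\gamma|Y|\ge-\frac{2\gamma^2n}{\Delta}-\gamma\Delta^k,
\]
and it remains to show that at least $\gamma|U|$ edges of $G$ meet $U$.

If $t=0$, then $U$ is empty, so assume that $t\ge1$. Every vertex of $U$ is within distance $t$ of $Q$. Give each vertex of $U$ a \emph{parent}, namely a neighbor that is closer to $Q$. This defines $|U|$ distinct parent edges. Call a vertex of $U$ \emph{terminal} if it is nobody's parent. Following parents from a terminal vertex, we visit at most $t$ vertices of $U$, and every vertex of $U$ is visited from some terminal vertex. So there are at least $|U|/t$ terminal vertices. Each lies on exactly one parent edge and has degree at least $2$. Hence at least $|U|/(2t)$ further edges meet $U$. Since $1/(2t)\ge\gamma-1$, the total is at least $\gamma|U|$.
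\end{proof}

To finish, let $G$ be any $F$-semisaturated graph on $n$ vertices, with set of leaves $L$. By Lemma~\ref{lem:leaves}, we may apply Claim~\ref{claim:lower} to $G-L$. Taking $\Delta=\ceil{n^{1/(k+1)}}$ gives
\[
e(G)\ge\gamma(n-|L|)+|L|-O\big(n^{k/(k+1)}\big)=\gamma n-(\gamma-1)|L|-O\big(n^{k/(k+1)}\big).
\]
We have $|L|\le1$ in case (i) and $|L|\le n/2$ in case (ii). In both cases $e(G)\ge cn-o(n)$. Together with Claim~\ref{claim:upper}, this proves the lemma.
\end{proof}

\section{The Sparse Regime}\label{sec:sparse}

This section is devoted to Theorem~\ref{thm:sparse}. Throughout, $F$ has minimum degree $\delta\ge2$, the graph $G$ is $F$-semisaturated, and for $P\subseteq V(G)$ we write
\[
f(P)=e(G[P])-\frac\delta2|P|.
\]
The idea is to explore a component of $G$ without ever decreasing $f$. At each step we are free to choose which non-edge to add, and we choose one that joins the explored set to one of its neighbors.

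\begin{lemma}\label{lem:grow}
Let $C$ be the vertex set of a component of $G$. If $P\subseteq C$ and $|P|\ge\delta/2$, then $f(C)\ge f(P)$.
\end{lemma}

\begin{proof}
Suppose that $P\ne C$. By induction, it is enough to find a nonempty $S\subseteq C\sm P$ that meets at least $\delta|S|/2$ edges of $G[P\cup S]$. Choose an edge $ux$ with $u\in C\sm P$ and $x\in P$. If $u$ is adjacent to all of $P$, take $S=\{u\}$.

Otherwise, choose $v\in P$ not adjacent to $u$, and take a copy of $F$ in $G+uv$ through $uv$. Let $H$ be the component of this copy that contains $uv$, and put $S=V(H)\sm P$. Then $u\in S\subseteq C\sm P$. If $j$ edges of $H$ leave $S$, then $m_H(S)\ge(\delta|S|+j)/2$, and all the edges counted here except $uv$ belong to $G[P\cup S]$. If $ux$ is an edge of $H$, then $j\ge2$, which makes up for the loss of $uv$. If it is not, we count $ux$ in place of $uv$.
\end{proof}

Starting the exploration may cost a constant. The next lemma shows that this cost is not paid once for each component.

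\begin{lemma}\label{lem:seed}
If $G$ is disconnected, then every component of $G$ has a nonempty subgraph of average degree at least $\delta$.
\end{lemma}

\begin{proof}
Fix a component, and suppose that it has no such subgraph. For a vertex $u$ of this component, a \emph{$u$-subgraph} is a connected subgraph of $G$ containing $u$, in which $u$ has degree at least $\delta-1$ and every other vertex has degree at least $\delta$. Every $u$ has a $u$-subgraph. To see this, join $u$ to a vertex of another component, take a copy of $F$ through the new edge, delete that edge, and keep the component containing $u$. By our assumption, in every $u$-subgraph the degree of $u$ is exactly $\delta-1$ and all other degrees are exactly $\delta$.

Choose $u$ and a $u$-subgraph $A$ so that $|V(A)|$ is as small as possible. Since $\delta\ge2$, the vertex $u$ has a neighbor $w$ in $A$. Let $B$ be a $w$-subgraph. As $w$ has degree $\delta$ in $A$, the union $A\cup B$ is a $u$-subgraph. So every vertex of $A$ has the same degree in $A\cup B$ as in $A$, and every edge of $B$ that meets $V(A)$ is an edge of $A$. Since $B$ is connected and contains $w$, it is a subgraph of $A$. But $u\notin V(B)$, since otherwise $u$ would have degree at least $\delta$ in $B$. This contradicts the minimality of $A$.
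\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We must show that $f(V(G))\ge-\delta(\delta+1)/4$. This is clear if $G$ has fewer than $\delta/2$ vertices. If $G$ is connected and has at least $\delta/2$ vertices, apply Lemma~\ref{lem:grow} to any set $P$ of size $\ceil{\delta/2}$, for which $f(P)\ge-\frac\delta2\cdot\frac{\delta+1}2$. If $G$ is disconnected, Lemma~\ref{lem:seed} gives in each component a set $P$ with $f(P)\ge0$ and $|P|\ge\delta+1$. By Lemma~\ref{lem:grow}, $f$ is nonnegative on every component, and so $f(V(G))\ge0$.
\end{proof}

\section{The Dense Regime}\label{sec:dense}

We now construct the gadgets needed for Theorem~\ref{thm:dense}. Graphs of prescribed density with no denser subgraph are classical; see Ruci\'nski and Vince~\cite{RV}. Condition (G3) asks for a whole spare edge at most sets, and we obtain it by making evenly spaced changes to a circulant graph, a technique of Ascoli and He~\cite[Section 4]{AH}. Their construction has density at least $3/2$. Ours starts from a power of a cycle, which may be the cycle itself, and adds short chords.

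\begin{lemma}\label{lem:gadget}
For every rational $\gamma>1$ and every integer $\delta$ with $2\le\delta<2\gamma$, there is a $\gamma$-gadget $\Gamma$ with $\delta_\Gamma\ge\delta$.
\end{lemma}

\begin{proof}
Let $b$ be the denominator of $\gamma$, and write $\gamma=q+\theta$, where $q\ge1$ is an integer and $0<\theta\le1$. Let $k$ be a multiple of $b$ that is sufficiently large in terms of $\gamma$. The vertex set of $\Gamma$ is $\Z/k$, and an \emph{interval} is a set of cyclically consecutive vertices. First join every two vertices at cyclic distance at most $q$. The edges $\{i,i+1\}$ form a Hamilton cycle, and we call them \emph{cycle edges}.

Put $N=2\theta k-2$. This is an even integer with $\theta k\le N<2k$. We distribute $N$ \emph{stubs} around the cycle by placing $\floor{(i+1)N/k}-\floor{iN/k}$ of them at vertex $i$, and we label them by $\Z/N$ in cyclic order. Each vertex carries at most two stubs, and
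\begin{equation}\label{eq:spread}
\text{an interval of $p$ vertices carries more than $pN/k-1$ stubs.}
\end{equation}
Let $g=2q+3$. For each even $x\in\Z/N$, pair stub $x$ with stub $x+g$, and join the vertices that carry them by an edge, called a \emph{chord}. Since $g$ is odd and $N$ is even, every stub is used exactly once. This completes the construction.

We check that $\Gamma$ is a simple graph. Suppose that the chord of an even stub $x$ runs forward along the cycle from $i$ to $i+j$. The interval from $i$ to $i+j$ carries at least $g+1$ stubs, so $2(j+1)\ge g+1$, which gives $j\ge q+1$. Its $j-1$ inner vertices carry at most $g-1$ stubs, so \eqref{eq:spread} gives $j\le D:=g/\theta+1$. This bound does not depend on $k$. Thus no chord is a loop or repeats an edge of cyclic length at most $q$. No two chords coincide, since each vertex carries at most one even stub.

We also note that some chord passes over every cycle edge. Indeed, each cycle edge lies between two consecutive stubs $x$ and $x+1$, and we may take the chord that starts at whichever of $x-1$ and $x$ is even.

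The number of edges is $qk+N/2=\gamma k-1$. Every vertex has degree at least $2q+\floor{N/k}=\floor{2\gamma-2/k}$, which is at least $\delta$ for large $k$. Threads can exist only when $q=1$, and they are then the intervals that carry no stub. By \eqref{eq:spread}, such an interval has fewer than $k/N$ vertices. As $k$ grows, $k/N$ tends to $\frac1{2(\gamma-1)}<t+1$, so (G2) holds for large $k$.

It remains to estimate surpluses. Let $S$ be a nonempty proper subset of $V(\Gamma)$. Let $\iota\ge1$ be the number of maximal intervals of $S$, and let $\lambda$ be the number of edges leaving $S$ that are not cycle edges. In all, $2\iota+\lambda$ edges leave $S$. By \eqref{eq:spread}, the degrees in $S$ add up to more than
\[
2q|S|+\frac{N|S|}{k}-\iota=2\gamma|S|-\frac{2|S|}{k}-\iota.
\]
Since $2m_\Gamma(S)$ is this degree sum plus the number of edges leaving $S$, we obtain
\begin{equation}\label{eq:surplus}
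\sigma(S)>\frac{\iota+\lambda}{2}-\frac{|S|}{k}.
\end{equation}
The next two claims deal with the sets for which $\iota+\lambda$ is small.

\begin{claim}\label{claim:one}
If $\iota+\lambda=1$, then $S$ or its complement is a thread.
\end{claim}

\begin{proof}
Here $S$ is an interval and $\lambda=0$. If $q\ge2$, then an edge of cyclic length $2$ leaves $S$, so we must have $q=1$. The stubs inside $S$ and the stubs outside $S$ form two complementary intervals of $\Z/N$, and each is closed under the pairing. Suppose that both are nonempty, and consider the shorter one. It contains at least two stubs, and one of its last two stubs is even. The partner of that stub comes $g$ places later. As $3\le g\le N/2$, the partner lies in the other interval, a contradiction. So $S$ or its complement carries no stub.
\end{proof}

\begin{claim}\label{claim:two}
If $k/b<|S|\le k/2$, then $\iota+\lambda\ge3$.
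\end{claim}

\begin{proof}
We may assume that $\iota\le2$. Then $S$ has a maximal interval $I$ with at least $k/(2b)$ vertices, and its complement has a maximal interval $J$ with at least $k/4$ vertices. For large $k$, both have more than $D$ vertices. The cycle is divided into two or four intervals that lie alternately inside and outside $S$, so some cycle edge joins $I$ to $J$. A chord passing over this edge has one end in $I$ and the other in $J$, so $\lambda\ge1$. This settles the case $\iota=2$. If $\iota=1$, then two cycle edges join $I$ to $J$. No chord is long enough to pass over both, so $\lambda\ge2$.
\end{proof}

We now verify (G1). If $\iota+\lambda\ge2$, then $\sigma(S)>0$ by \eqref{eq:surplus}. Otherwise Claim~\ref{claim:one} applies. If $S$ is a thread, then $\sigma(S)=1-(\gamma-1)|S|\ge1/2$ by (G2). If its complement $T$ is a thread, then
\[
m_\Gamma(S)=e(\Gamma)-(|T|-1)=\gamma k-|T|\ge\gamma|S|.
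\]

Finally, for (G3), suppose that $|S|\le k/2$. If $\iota+\lambda\ge3$, then \eqref{eq:surplus} gives $\sigma(S)>1$. If $\iota+\lambda=2$, then $|S|\le k/b$ by Claim~\ref{claim:two}, so \eqref{eq:surplus} gives $\sigma(S)>1-1/b$. Since $\sigma(S)$ is an integer multiple of $1/b$, it is at least $1$. Hence $\sigma(S)<1$ forces $\iota+\lambda=1$. The complement of $S$ has at least $k/2>t$ vertices and so is not a thread. By Claim~\ref{claim:one}, $S$ is a thread.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
There are three cases.

\textbf{Case 1:} $c=\delta/2$. We use a standard example. Let $F$ consist of two disjoint copies of $K_{\delta+1}$ joined by one edge. For $n\ge\delta+1$, divide $n$ vertices into disjoint cliques, all of order $\delta+1$ except for one whose order lies between $\delta+1$ and $2\delta+1$. Every component of this graph is too small to contain $F$, and every new edge joins two of the cliques and creates $F$. So $\sat(n,F)\le\delta n/2+O(1)$, and Theorem~\ref{thm:sparse} gives the matching lower bound on $\ssat(n,F)$.

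\textbf{Case 2:} $c>\delta/2$ and $c>5/4$. Lemma~\ref{lem:gadget} gives a $c$-gadget of minimum degree at least $\delta$, and we apply Lemma~\ref{lem:main}(i).

\textbf{Case 3:} $\delta/2<c\le5/4$. Here $\delta=2$, and $\gamma=2c-1$ lies in $(1,3/2]$. Lemma~\ref{lem:gadget} gives a $\gamma$-gadget, and Lemma~\ref{lem:main}(ii) gives the limit $(\gamma+1)/2=c$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Comparison with weak saturation}

Let $\wsat(n,F)$ denote the weak saturation number, so that $\wsat(n,F)\le\ssat(n,F)$. For each $\delta\ge2$, Ascoli and He~\cite{AH} showed that the limit of $\wsat(n,F)/n$ takes infinitely many values below $\delta/2$ on graphs of minimum degree $\delta$, all of the form $\delta/2-1/k$. Theorem~\ref{thm:sparse} shows that these values have no counterpart for saturation. In particular, $\ssat(n,F)-\wsat(n,F)$ grows linearly for every graph $F$ that attains one of them. The two parameters also differ at the top of the range. The weak saturation limit is at most $\delta-1$~\cite{FGJ}, whereas Theorem~\ref{thm:dense} gives arbitrarily large saturation limits for each $\delta\ge2$.

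\subsection{Further questions}

For the graphs $F$ of Lemma~\ref{lem:main}, our proof gives
\[
cn-O\big(n^{k/(k+1)}\big)\le\ssat(n,F)\le\sat(n,F)\le cn+O(1).
\]
The loss in the lower bound comes from Claim~\ref{claim:lower}, where we set aside the vertices of large degree in order to find distant pairs. We do not know whether this loss is real.

The graphs we construct are connected, but the vertex $h$ separates them into many parts, and we rely on this throughout.

\begin{question}
Is every rational number at least $1$ the saturation limit of a $2$-connected graph?
\end{question}

Finally, our results concern only rational limits. There are only countably many graphs, so most real numbers are not saturation limits, although by Theorem~\ref{thm:main} the saturation limits are dense in $[1,\infty)$. It would be interesting to have an exact description of the set of all saturation limits.

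\end{document}
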